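\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\hL}{\widehat{\mathfrak L}}
\newcommand{\tL}{\tilde L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gsupp}{\gamma\mbox{\rm -supp}}
\newcommand{\ep}{\varepsilon}

\title{\bf Connectedness of $\gamma$-supports in Liouville manifolds and its
application to Birkhoff attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The $\gamma$-support of a spectral limit of closed connected exact
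Lagrangian submanifolds is studied in an arbitrary Liouville manifold. Such a set
is shown either to be compact and connected or to have only non-compact
components. This is used to settle a question of Arnaud, Humili\`ere and Viterbo
on higher dimensional Birkhoff attractors. Every compact Birkhoff attractor is
connected, which was known in cotangent bundles, whereas a non-compact one can
have any finite number of components. The main tool is a minimum formula for
Lagrangian spectral invariants, proved with the Mayer-Vietoris argument of
Varolgunes.

\medskip
\noindent{\bf AMS subject classifications:} 37C70, 53D12, 53D40
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Conformally symplectic dynamics deals with diffeomorphisms that multiply a
symplectic form by a constant. A diffeomorphism $\psi$ of an exact symplectic
manifold $(M,\omega=-d\lambda)$ is called \textit{conformally exact symplectic}
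with ratio $a>0$ if $\psi^\ast\lambda-a\lambda$ is exact. The basic example, with
$a=e^{-\ep}$, is the time-one map of the damped Hamiltonian system
\begin{equation}\label{damped}
q'=H_p(q,p),\qquad p'=-H_q(q,p)-\ep p\qquad\mbox{in $T^\ast N$},
\end{equation}
which is the characteristic system of the discounted Hamilton-Jacobi equation
$\ep u+H(q,du)=0$. We work under the following assumptions:
\begin{enumerate}
\item[(A1)] $M$ is a connected Liouville manifold, i.e., it is exhausted by an
increasing sequence of compact Liouville domains for $\lambda$.
\item[(A2)] $\fL$ is a Floer theoretic equivalence class of closed connected
exact Lagrangian submanifolds of $M$, in the sense of \cite[Section 2.2]{AHV}.
\item[(A3)] $\psi$ is conformally exact symplectic with ratio $a\in(0,1)$ and
preserves $\fL$.
\end{enumerate}
Everything below holds as well if $\fL$ is a Hamiltonian isotopy class, and the
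reader may keep that case in mind. For a ratio $a>1$, one replaces $\psi$ by its
inverse.

The set $\fL$ carries the spectral metric $\gamma$, which goes back to
\cite{V92}. The study of its completion $\hL$ was begun by Humili\`ere \cite{Hum}
and continued by Viterbo \cite{V22}, who attached to each $\Lambda\in\hL$ a closed
set $\gsupp(\Lambda)\subset M$, called the \textit{$\gamma$-support}. Arnaud,
Humili\`ere and Viterbo \cite{AHV} observed that $\psi$ is a contraction of $\hL$.
Hence it has a unique fixed point $L_\infty$, and
\begin{equation}\label{defB}
B(\psi):=\gsupp(L_\infty)
\end{equation}
is a closed invariant set, called the (generalized) \textit{Birkhoff attractor}.
They proved that in the annulus it is the classical attractor of Birkhoff
\cite{Bir}. The classical attractor is compact and connected, although it can be
an indecomposable continuum \cite{Cha}, \cite{LeC}. This led to the following
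question in \cite[Section 1]{AHV}, recorded again in \cite{BM}:
\begin{enumerate}
\item[(Q)] {\it Is $B(\psi)$ always connected?}
\end{enumerate}
The difficulty is that a $\gamma$-support can be much smaller than the Hausdorff
limit of the approximating Lagrangians. Thin parts of these Lagrangians disappear
in the limit, and one has to exclude that two surviving pieces were joined only by
such parts.

Asano, Guillermou, Ike and Viterbo \cite{AGIV} proved that compact
$\gamma$-supports are connected when $M$ is the cotangent bundle of a closed
manifold. Their work rests on the sheaf quantization of exact Lagrangians in
$T^\ast N$ and on the identification of the $\gamma$-support with a micro-support
\cite{AGHIV}. To our knowledge (Q) has remained open in general Liouville
manifolds, for instance in Milnor fibers and plumbings. We answer it in the full
generality of (A1)--(A3), without using sheaves.

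The first goal is a minimum formula for the spectral invariants of a smooth
Lagrangian $L$. Let $\sigma_L(H)$ be the largest spectral invariant of a
Hamiltonian $H$ relative to $L$, which is a Floer theoretic substitute for
$\max_LH$. We prove (Theorem \ref{minformula}) that
\begin{equation}\label{intro-min}
\sigma_L(1-F-G)=\min\{\sigma_L(1-F),\,\sigma_L(1-G)\}
\end{equation}
whenever $F,G\ge0$ are constant at infinity and have disjoint supports. Nothing is
assumed on the shape of the supports or on their position relative to $L$.

The second goal is to describe the components of a $\gamma$-support. We prove
(Theorem \ref{main}) that \textit{for every $\Lambda\in\hL$, either
$\gsupp(\Lambda)$ is compact and connected, or all of its connected components are
non-compact}. The proof has two steps:
\begin{enumerate}
\item[(i)] The functional $\sigma$ and the formula (\ref{intro-min}) extend to
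$\hL$, and $\sigma_\Lambda$ detects the $\gamma$-support.
\item[(ii)] If a compact wall separates the $\gamma$-support into two non-empty
pieces, we choose $F$ and $G$ so that $1-F-G$ is supported in the wall. Then the
left side of (\ref{intro-min}) vanishes and the right side is positive.
\end{enumerate}

The third goal is the answer to (Q). \textit{Every compact Birkhoff attractor is
connected} (Theorem \ref{compactcase}). In particular, the pieces of any Morse
decomposition of it are linked by orbits that stay inside it. Compactness cannot
be dropped: \textit{for every closed connected manifold $N$ of positive dimension
and every $m\ge2$, some system {\rm(\ref{damped})} has a Birkhoff attractor with
exactly $m$ components} (Theorem \ref{example}). Disconnected non-compact
$\gamma$-supports were already known (see the discussion of (Q) in \cite{AHV}).
What Theorem \ref{example} adds is that they occur as Birkhoff attractors.

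We close with the origin of the method. A maximum formula for Hamiltonian spectral
invariants of disjointly supported functions was found by Humili\`ere, Le Roux and
Seyfaddini \cite{HLS}, and was developed by Ganor and Tanny \cite{GT} and by Tanny
\cite{Tan}, under geometric conditions on the supports. Our proof of
(\ref{intro-min}) adapts the argument of Varolgunes \cite{Var} for the
Mayer-Vietoris property of relative symplectic cohomology: a square of
continuation maps is acyclic because its zero energy part is. See \cite{TV} for the
Lagrangian version of that theory, and \cite{MSV} for its relation to heavy sets.
The new point here is the use of this argument in the completion $\hL$.

Section 2 recalls spectral invariants and proves the minimum formula. Section 3
passes to the completion and proves the theorem on $\gamma$-supports. These two
sections use only (A1) and (A2). Section 4 treats Birkhoff attractors.

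%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral invariants for smooth Lagrangians}

We fix conventions, which are those of \cite{AHV}, and then prove the minimum
formula. From now on, a Lagrangian means a closed connected exact Lagrangian
submanifold. Coefficients are taken in $\Z/2$. We keep signs in the formulas, so
that the proofs also apply to any other field over which the theory of Section
\ref{floer} is defined. Gradings play no role.

\subsection{Floer complex and spectral invariant}\label{floer}

Let $\cH$ be the set of smooth functions $H:[0,1]\times M\to\R$ such that $H-c$ has
compact support for some constant $c$. In Sections 2 and 3, and whenever we write
$\phi_H^t$, the vector field $X_{H_t}$ is defined by
$\iota_{X_{H_t}}\omega=-dH_t$ and $\phi^t_H$ is its flow. The functions
$$(H\# K)_t:=H_t+K_t\circ(\phi_H^t)^{-1},\qquad \bar H_t:=-H_t\circ\phi^t_H$$
generate $\phi_H^t\circ\phi_K^t$ and $(\phi_H^t)^{-1}$, respectively.

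A \textit{brane} is a pair $\tL=(L,f_L)$, where $L$ is a Lagrangian and
$df_L=\lambda|_L$. For $H\in\cH$, set
\begin{align*}
S_H&:=\int_0^1\big(\lambda(X_{H_t})+H_t\big)\circ\phi^t_H\,dt,\\
\phi^1_H\tL&:=\big(\phi_H^1(L),\,(f_L+S_H)\circ(\phi^1_H)^{-1}\big).
\end{align*}
The function $S_H$ is the primitive of $(\phi_H^1)^\ast\lambda-\lambda$ that has
the same value as $H$ at infinity. Hence this action on branes is compatible with
composition, inversion and conjugation.

Let $\tL,\tL'$ be branes. The action of a path $x:[0,1]\to M$ from $L$ to $L'$ is
$$\cA_H(x):=f_L(x(0))-f_{L'}(x(1))+\int_0^1x^\ast\lambda+\int_0^1H_t(x(t))\,dt.$$
Its critical points are the \textit{chords} of $H$, i.e., the orbits of $\phi_H^t$
from $L$ to $L'$. If $\phi^1_H(L)$ is transverse to $L'$, there are finitely many
chords, and they form a basis of the Floer complex $(CF(H),\delta)$. Through
$x\mapsto x(1)$, this is the filtered complex of the pair $(\phi_H^1\tL,\tL')$ used
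in \cite{AHV}.

The differential, the continuation maps and the chain homotopies between them
count isolated solutions $u:\R\times[0,1]\to M$ of
\begin{equation}\label{floereq}
\left\{\begin{array}{l}
\partial_su+J_{s,t}(u)\big(\partial_tu-X_{H^s_t}(u)\big)=0,\\[1mm]
u(s,0)\in L,\quad u(s,1)\in L',\quad u(s,\cdot)\to x^\pm\ \ (s\to\pm\infty)
\end{array}\right.
\end{equation}
(see \cite{Flo}, \cite{FHS}, \cite{Sei}). Here $H^s=H^\pm$ for $\pm s$ large,
$J_{s,t}$ are $\omega$-compatible almost complex structures, $x^+$ is the input and
$x^-$ is the output. As usual, one works in a Liouville domain whose interior
contains $L$, $L'$ and the supports of the vector fields, with $J_{s,t}$ of contact
type near the boundary. The maximum principle keeps the solutions inside the
domain, and exactness excludes bubbling. Every solution satisfies
\begin{equation}\label{energy}
\cA_{H^-}(x^-)-\cA_{H^+}(x^+)
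=\iint|\partial_su|^2\,ds\,dt-\iint(\partial_sH^s_t)(u)\,ds\,dt.
\end{equation}
Thus $\delta$ strictly raises the action, and the chords of action at least $b$
span a subcomplex $CF^{\ge b}(H)$.

For $L,L'\in\fL$, the cohomology of $CF(H)$ is identified with $H^\ast(L)$,
compatibly with continuation maps. The \textit{spectral invariant} of
$\alpha\in H^\ast(L)\setminus\{0\}$ is
$$\ell(\alpha;\phi_H^1\tL,\tL'):=\max\{b\,|\,
\mbox{$\alpha$ is represented by a cocycle in $CF^{\ge b}(H)$}\}.$$
It extends by continuity to non-transverse pairs. We write
$\ell_-:=\ell(1;\cdot,\cdot)$ and $\ell_+:=\ell(\mu;\cdot,\cdot)$, where $\mu$
generates the top degree cohomology of $L$. The following facts are standard; see
\cite[Section 2.2]{AHV} and \cite{V92}, \cite{Lec}, \cite{LZ}.

\begin{Prop}\label{known}
Let $\tL,\tL',\tL''$ be branes over elements of $\fL$, and let $H,K\in\cH$.
\begin{enumerate}[{\rm(i)}]
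\item $\ell(\alpha;\tL,\tL)=0$. Adding constants $c,c'$ to $f_L,f_{L'}$ adds $c-c'$
to $\ell(\alpha;\tL,\tL')$.
\item $\ell(\alpha;\phi_H^1\tL,\tL')-\ell(\alpha;\phi_K^1\tL,\tL')\le\max(H-K)$.
Replacing $\tL'$ by $\phi^1_K\tL'$ changes $\ell(\alpha;\tL,\tL')$ by at most
$\max|K|$.
\item $\ell_\pm(\phi_H^1\tL,\phi_H^1\tL')=\ell_\pm(\tL,\tL')$ and
$\ell_-(\tL,\tL')=-\ell_+(\tL',\tL)$.
\item $\ell_+(\tL,\tL'')\le\ell_+(\tL,\tL')+\ell_+(\tL',\tL'')$.
\item $\gamma(L,L'):=\ell_+(\tL,\tL')-\ell_-(\tL,\tL')$ is a metric on $\fL$. A
conformally exact symplectic map with ratio $a$ multiplies $\gamma$ by $a$.
\end{enumerate}
\end{Prop}

\noindent By (i), the number
$$\ell_L(\alpha;H):=\ell(\alpha;\phi^1_H\tL,\tL)$$
does not depend on the choice of $f_L$.

\subsection{Minimum formula}

\begin{Thm}\label{minformula}
Let $L$ be a Lagrangian, and let $F,G\in\cH$ be time-independent non-negative
functions with disjoint supports. Then, for every
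$\alpha\in H^\ast(L)\setminus\{0\}$,
$$\ell_L(\alpha;-F-G)=\min\{\ell_L(\alpha;-F),\,\ell_L(\alpha;-G)\}.$$
\end{Thm}

\begin{proof}
Denote the right side by $b_0$. By (i) and (ii) of Proposition \ref{known}, we have
$\ell_L(\alpha;-F-G)\le b_0\le0$. We fix $\eta>0$ and prove that
$\ell_L(\alpha;-F-G)\ge b_0-2\eta$. Set
$$H_0:=0,\qquad H_1:=-F,\qquad H_2:=-G,\qquad H_3:=-F-G.$$

\textit{Step 1: Perturbation.} Take a $C^1$-small $K\in\cH$ such that the
Lagrangian of $\tL':=\phi_K^1\tL$ is transverse to $L$ and $|f_L-f_{L'}|<\eta$ on
the finite set $L\cap L'$. Replace $F$ by
$$F+\sum_{z\in L\cap L'}\chi_z\,(F(z)-F),$$
where the $\chi_z$ are $[0,1]$-valued cut-off functions with small disjoint
supports and $\chi_z=1$ near $z$. Do the same with $G$. These changes are
$C^0$-small, preserve non-negativity and do not enlarge the supports. Now
\begin{equation}\label{plateau}
\mbox{$F$ and $G$ are constant near each point of $L\cap L'$.}
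\end{equation}
Finally, perturb $K$ so that $L'$ is transverse to $\phi^1_{H_i}(L)$ for
$i=0,\dots,3$. The transverse intersection points of $L$ and $L'$ move only
slightly, so the previous properties persist.

By (ii) of Proposition \ref{known}, we may assume that all these changes together
alter each of the four spectral invariants by less than $\eta$. Let $C_i:=CF(H_i)$
be the complexes for the pair $(\tL,\tL')$, and put $b:=b_0-\eta$. Then $\alpha$ is
represented in $C_1^{\ge b}$ and in $C_2^{\ge b}$. Since $b\le-\eta$, we also have
\begin{equation}\label{C0}
C_0=C_0^{\ge b}.
\end{equation}
It is enough to show that $\alpha$ is represented in $C_3^{\ge b}$.

\textit{Step 2: Chords.} Divide $M$ into $U_F:=\{F>0\}$, $U_G:=\{G>0\}$ and
$Z:=\{F=G=0\}$. Zeros of $F$ are minima, so $X_F=0$ outside $U_F$. Likewise,
$X_G=0$ outside $U_G$. Hence the three sets are invariant under the four flows. Let
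$\cP_F$ be the set of chords of $-F$ in $U_F$, and $\cP_G$ the set of chords of
$-G$ in $U_G$. Let $I_F$, $I_G$, $I_Z$ be the sets of points of $L\cap L'$ in
$U_F$, $U_G$, $Z$, regarded as constant paths. The bases of the four complexes are
as follows:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &\mbox{in }U_F&\mbox{in }U_G&\mbox{in }Z\\ \hline
C_3&\cP_F&\cP_G&I_Z\\
C_1&\cP_F&I_G&I_Z\\
C_2&I_F&\cP_G&I_Z\\
C_0&I_F&I_G&I_Z
\end{array}
\end{equation}
When the same symbol appears in two rows, the two Hamiltonians agree on the
corresponding region. So each of its elements has the same action in both rows.

\textit{Step 3: Continuation maps.} Choose a regular almost complex structure for
each $H_i$. Let $\beta:\R\to[0,1]$ be smooth and non-decreasing, with $\beta(s)=0$
for $s\le-1$ and $\beta(s)=1$ for $s\ge1$. For $(i,j)=(1,3),(2,3),(0,1),(0,2)$, we
use
\begin{equation}\label{edge}
H^s=(1-\beta(s))H_i+\beta(s)H_j
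\end{equation}
to define the continuation map $\kappa_{ij}:C_j\to C_i$. The family
\begin{equation}\label{square}
H^{r,s}=-\beta(s+r)F-\beta(s-r)G,\qquad r\in\R,
\end{equation}
breaks into the homotopies for $\kappa_{01}\kappa_{13}$ as $r\to+\infty$, and into
those for $\kappa_{02}\kappa_{23}$ as $r\to-\infty$. We equip it with almost complex
structures that are the concatenated ones for large $|r|$. Its isolated solutions
define $h:C_3\to C_0$ with
\begin{equation}\label{homotopy}
\kappa_{01}\kappa_{13}-\kappa_{02}\kappa_{23}=\delta h+h\delta.
\end{equation}

We must check that transversality is achieved without changing the Hamiltonians
(\ref{edge}) and (\ref{square}). We perturb $J_{s,t}$ on a bounded interval of $s$
whose interior contains the transition region. A solution with $\partial_su=0$ on
that interval has $\partial_su\equiv0$, by unique continuation on the two ends.
Hence the usual argument \cite{FHS} makes all solutions with
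$\partial_su\not\equiv0$ regular for a generic choice (regular in the parametrized
sense for (\ref{square})).

It remains to consider a stationary solution $u(s,t)=x(t)$. Then $x$ is a chord of
$H^s$ for every $s$. Suppose that the coefficient of $F$ varies in the homotopy. If
$x$ lies in $U_G$, then $F=0$ near $x$. If $x$ lies in $Z$, it is a constant path.
If $x$ lies in $U_F$, then $X_F=0$ along $x$, and $x$ is again constant. A constant
chord is a point of $L\cap L'$, so by (\ref{plateau}) the function $F$ is constant
near $x$ in every case. The same holds for $G$. Therefore $X_{H^s}$ does not depend
on $s$ near $x$.

In the frame along $x$ given by the linearized flow, the linearization of
(\ref{floereq}) at $u$ is thus
$$\xi\mapsto\partial_s\xi+\hat J(s,t)\,\partial_t\xi,\qquad
\xi:\R\times[0,1]\to T_{x(0)}M.$$
Here $\hat J(s,t)$ is $\omega$-compatible, and the boundary conditions are two
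fixed transverse Lagrangian subspaces. Deforming $\hat J$ to a constant shows that
this operator has Fredholm index $0$. An element $\xi$ of its kernel decays
exponentially, and Stokes' formula gives
$$\iint|\partial_s\xi|^2\,ds\,dt=\iint\omega(\partial_s\xi,\partial_t\xi)\,ds\,dt=0,$$
so $\xi=0$. Hence the operator is invertible. Stationary solutions are therefore
regular for every choice of $J_{s,t}$, and in the case (\ref{edge}) each of them
contributes $\pm1$ to $\kappa_{ij}$.

\textit{Step 4: Action preserving parts.} All the homotopies above are
non-increasing in $s$. By (\ref{energy}), the maps $\kappa_{ij}$ and $h$ do not
lower the action. Denote by $\kappa_{ij}^0$ and $h^0$ their parts that preserve the
action. The corresponding part of $\delta$ is zero.

For $\kappa_{01}$ and $\kappa_{23}$, we have $-\partial_sH^s=\beta'(s)F$. The right
side of (\ref{energy}) then vanishes exactly when $u$ is stationary and lies
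outside $U_F$. Conversely, every chord outside $U_F$ gives such a solution. For
$\kappa_{02}$ and $\kappa_{13}$, the same holds with $U_G$. Therefore
\begin{itemize}
\item $\kappa^0_{01}$ and $\kappa^0_{23}$ send each chord outside $U_F$ to $\pm$
itself, and each chord in $U_F$ to $0$;
\item $\kappa^0_{02}$ and $\kappa^0_{13}$ send each chord outside $U_G$ to $\pm$
itself, and each chord in $U_G$ to $0$.
\end{itemize}
For $c\in\R$, let $C_i^{c}$ be the span of the chords of action exactly $c$, and
consider
\begin{equation}\label{exact}
0\longrightarrow C_3^c\xrightarrow{\ (\kappa^0_{13},\,\kappa^0_{23})\ }
C_1^c\oplus C_2^c\xrightarrow{\ \kappa^0_{01}-\kappa^0_{02}\ }C_0^c
\longrightarrow0.
\end{equation}
The composition vanishes, by the action preserving part of (\ref{homotopy}). By
(\ref{table}), the first map is injective, the second is surjective, and
$\dim C_3^c+\dim C_0^c=\dim C_1^c+\dim C_2^c$. Hence (\ref{exact}) is exact.

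\textit{Step 5: Total complex.} On $T:=C_3\oplus C_1\oplus C_2\oplus C_0$, define
$$D(z,x,y,w):=\big(\delta z,\ \kappa_{13}z-\delta x,\ \kappa_{23}z-\delta y,\
\kappa_{01}x-\kappa_{02}y-hz+\delta w\big).$$
Then $D^2=0$ by (\ref{homotopy}), and $D$ does not lower the action. The subcomplex
$T^{\ge b}$ has a finite filtration by action. On the quotient at level $c$, the
differential is
$$D^0(z,x,y,w)=\big(0,\ \kappa^0_{13}z,\ \kappa^0_{23}z,\
\kappa^0_{01}x-\kappa^0_{02}y-h^0z\big).$$
Suppose that $D^0(z,x,y,w)=0$. By exactness of (\ref{exact}), we have $z=0$ and
$(x,y)=(\kappa^0_{13}z',\kappa_{23}^0z')$ for some $z'$. Subtracting
$D^0(z',0,0,0)$ leaves an element $(0,0,0,w')$, which lies in the image of $D^0$ by
surjectivity in (\ref{exact}). So every quotient is acyclic, and hence $T^{\ge b}$
is acyclic.

Let $x\in C_1^{\ge b}$ and $y\in C_2^{\ge b}$ be cocycles representing $\alpha$.
Both $\kappa_{01}x$ and $\kappa_{02}y$ represent $\alpha$, so
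$\kappa_{01}x-\kappa_{02}y+\delta w=0$ for some $w\in C_0$. By (\ref{C0}),
$(0,x,y,w)$ is a cocycle of $T^{\ge b}$. It is therefore equal to $D(z,x',y',w')$
for some $(z,x',y',w')\in T^{\ge b}$. This gives $z\in C_3^{\ge b}$ with
$\delta z=0$ and $\kappa_{13}z=x+\delta x'$. Thus $z$ represents $\alpha$, as
required.
\end{proof}

\begin{Rem}
In the Morse theoretic model, $\ell_L(\mu;H)$ is $\max_LH$. For $\alpha=\mu$, the
formula then expresses that a connected set contained in $U_F\cup U_G$ lies in
$U_F$ or in $U_G$. Theorem \ref{minformula} puts this property of $L$ in a form
that is stable under $\gamma$-convergence.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral invariants for the completion}

We carry the largest spectral invariant over to the completion $\hL$ of
$(\fL,\gamma)$, and read off the $\gamma$-support from it. The maps $\phi_H^1$ are
isometries of $\fL$, so they act on $\hL$.

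\subsection{Largest spectral invariant}

For $L\in\fL$ and $H\in\cH$, set
$$\sigma_L(H):=\ell_L(\mu;H)=\ell_+(\phi_H^1\tL,\tL).$$
By (iii) and (iv) of Proposition \ref{known},
\begin{align*}
\sigma_L(H)&\le\ell_+(\phi_H^1\tL,\phi_H^1\tL')+\ell_+(\phi_H^1\tL',\tL')
+\ell_+(\tL',\tL)\\
&=\sigma_{L'}(H)+\gamma(L,L').
\end{align*}
Hence $L\mapsto\sigma_L(H)$ is $1$-Lipschitz. It extends continuously to a function
$\Lambda\mapsto\sigma_\Lambda(H)$ on $\hL$.

\begin{Prop}\label{sigma}
Let $\Lambda\in\hL$ and $H,K\in\cH$.
\begin{enumerate}[{\rm(i)}]
\item $\sigma_\Lambda(0)=0$, and $\sigma_\Lambda(H+c)=\sigma_\Lambda(H)+c$ for
$c\in\R$. If $H\le K$, then $\sigma_\Lambda(H)\le\sigma_\Lambda(K)$.
\item $\sigma_\Lambda(H\# K)\le\sigma_\Lambda(H)+\sigma_\Lambda(K)$. In particular,
$\sigma_\Lambda(kH)\le k\sigma_\Lambda(H)$ if $H$ is time-independent and $k$ is a
positive integer.
\item $\gamma(\phi_H^1\Lambda,\Lambda)=\sigma_\Lambda(H)+\sigma_\Lambda(\bar H)$.
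\item $\sigma_{\phi\Lambda}(H\circ\phi^{-1})=\sigma_\Lambda(H)$ for
$\phi=\phi^1_K$.
\item $\sigma_\Lambda(-F-G)=\min\{\sigma_\Lambda(-F),\sigma_\Lambda(-G)\}$ for
$F,G$ as in Theorem \ref{minformula}.
\end{enumerate}
\end{Prop}

\begin{proof}
All terms are continuous in $\Lambda$, so we may assume that $\Lambda=L\in\fL$.
Item (i) follows from (i) and (ii) of Proposition \ref{known}. Item (ii) follows
from
$$\ell_+(\phi_H^1\phi_K^1\tL,\tL)\le\ell_+(\phi_H^1\phi_K^1\tL,\phi_H^1\tL)
+\ell_+(\phi_H^1\tL,\tL)=\sigma_L(K)+\sigma_L(H).$$
For (iii), note that
$-\ell_-(\phi_H^1\tL,\tL)=\ell_+(\tL,\phi_H^1\tL)=\sigma_L(\bar H)$. Item (iv)
follows from (iii) of Proposition \ref{known}, because $H\circ\phi^{-1}$ generates
$\phi\circ\phi_H^t\circ\phi^{-1}$. Item (v) is Theorem \ref{minformula} with
$\alpha=\mu$.
\end{proof}

\subsection{$\gamma$-support}

Following \cite{V22}, a point lies \textit{outside} $\gsupp(\Lambda)$ if it has an
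open neighborhood $U$ such that
\begin{equation}\label{defsupp}
\phi^1_H\Lambda=\Lambda\quad\mbox{for all $H\in C_c^\infty([0,1]\times U)$}.
\end{equation}
The set $\gsupp(\Lambda)$ is closed. Statements of the kind of (ii) and (iii) below
are due to Viterbo \cite{V22} (see also \cite[Section 2.3]{AHV}). We give direct
proofs in our setting.

\begin{Prop}\label{detect}
Let $\Lambda\in\hL$.
\begin{enumerate}[{\rm(i)}]
\item If $Q\in\cH$ is time-independent, non-negative, and positive at some point of
$\gsupp(\Lambda)$, then $\sigma_\Lambda(Q)>0$.
\item If $P\in C_c^\infty(M\setminus\gsupp(\Lambda))$ is non-negative, then
$\sigma_\Lambda(P)=0$.
\item If $L_k\in\fL$ converge to $\Lambda$ and an open set $U$ is disjoint from
$L_k$ for all large $k$, then $U$ is disjoint from $\gsupp(\Lambda)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $\sigma=\sigma_\Lambda$. We use Proposition \ref{sigma} throughout.

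(i) We have $\sigma(Q)\ge0$. Suppose that $\sigma(Q)=0$, and put $U:=\{Q>0\}$. If
$H\in C_c^\infty([0,1]\times U)$, then $\bar H$ also has compact support in
$[0,1]\times U$. So $H\le kQ$ and $\bar H\le kQ$ for some positive integer $k$, and
$$\gamma(\phi_H^1\Lambda,\Lambda)=\sigma(H)+\sigma(\bar H)\le2k\sigma(Q)=0.$$
Hence $U$ satisfies (\ref{defsupp}) and does not meet $\gsupp(\Lambda)$, contrary
to the assumption.

(ii) We first show that each $x\notin\gsupp(\Lambda)$ admits $Q\in C_c^\infty(M)$
with
\begin{equation}\label{local}
Q\ge0,\qquad Q(x)>1,\qquad\sigma(\tau Q)=0\ \mbox{ for all $\tau>0$}.
\end{equation}
Take a neighborhood $U$ of $x$ satisfying (\ref{defsupp}). For
$H,K\in C_c^\infty([0,1]\times U)$, we have $\sigma(\bar H)=-\sigma(H)$, and hence
$$\sigma(K)=\sigma(\bar H\# H\# K)\le-\sigma(H)+\sigma(H\# K)\le\sigma(K).$$
Thus $\sigma(H\# K)=\sigma(H)+\sigma(K)$ for such $H$ and $K$.

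Choose $\phi$ generated by a Hamiltonian compactly supported in $U$ such that
$\phi(x)\ne x$. Choose $Q\ge0$ with $Q(x)>1$, supported so close to $x$ that $Q$
and $Q':=Q\circ\phi^{-1}$ have disjoint compact supports in $U$. Since
$\phi\Lambda=\Lambda$, we have $\sigma(-\tau Q')=\sigma(-\tau Q)$. Moreover,
$(-\tau Q)\#(-\tau Q')=-\tau Q-\tau Q'$. Additivity and the minimum formula give
$$2\sigma(-\tau Q)=\sigma(-\tau Q-\tau Q')=\sigma(-\tau Q).$$
Therefore $\sigma(\tau Q)=-\sigma(-\tau Q)=0$, which proves (\ref{local}).

By compactness, there are functions $Q_1,\dots,Q_m$ as in (\ref{local}) with
$\sum_iQ_i>1$ on $\supp P$. The Hamiltonian
$H^\tau:=(\tau Q_1)\#\cdots\#(\tau Q_m)$ is non-negative and satisfies
$\sigma(H^\tau)\le0$. As $\tau\to0+$, the flows of $\tau Q_i$ tend uniformly to the
identity, so $H^\tau/\tau\to\sum_iQ_i$ uniformly on $[0,1]\times M$. Fix $\tau$ so
small that $H^\tau\ge\tau/2$ on $[0,1]\times\supp P$. Then $P/k\le H^\tau$ for a
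large integer $k$, and
$$0\le\sigma(P)\le k\sigma(P/k)\le k\sigma(H^\tau)\le0.$$

(iii) For $H\in C_c^\infty([0,1]\times U)$, we have $\phi_H^1(L_k)=L_k$ for all
large $k$. Letting $k\to\infty$ gives (\ref{defsupp}).
\end{proof}

\subsection{Connectedness}

\begin{Thm}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $\Lambda\in\hL$.
\begin{enumerate}[{\rm(i)}]
\item If $\gsupp(\Lambda)$ is compact, it is connected.
\item If $\gsupp(\Lambda)$ is not compact, none of its connected components is
compact.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $E:=\gsupp(\Lambda)$. If (i) or (ii) fails, then $E$ has a compact component
$C\ne E$. In a locally compact Hausdorff space, a compact component has a
neighborhood basis of compact open sets (the \v Sura-Bura theorem). Hence
$E=E_1\sqcup E_2$, where $E_1$ is compact, $E_2$ is closed in $M$, and both are
non-empty.

Take $\chi\in C_c^\infty(M)$ with $\chi=1$ on $E_1$ and $\chi=0$ on $E_2$. Take a
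smooth $\rho:\R\to[0,1]$ with $\rho=0$ on $(-\infty,2/3]$ and $\rho=1$ on
$[5/6,\infty)$. Define
$$F:=\rho(\chi),\qquad G:=\rho(1-\chi),\qquad P:=1-F-G.$$
Outside a compact set we have $F=0$ and $G=1$, so $F,G\in\cH$. Their supports lie
in the disjoint sets $\{\chi\ge2/3\}$ and $\{\chi\le1/3\}$. The function $P$ is
non-negative and is supported in $\{1/6\le\chi\le5/6\}$, which is compact and
disjoint from $E$. By (ii) of Proposition \ref{detect}, and (i) and (v) of
Proposition \ref{sigma},
$$0=\sigma_\Lambda(P)=\min\{\sigma_\Lambda(1-F),\,\sigma_\Lambda(1-G)\}.$$
On the other hand, $1-F$ and $1-G$ are non-negative, with $1-F=1$ on $E_2$ and
$1-G=1$ on $E_1$. By (i) of Proposition \ref{detect}, both terms in the minimum are
positive. This is a contradiction.
\end{proof}

\begin{Rem}
For $M=T^\ast N$, item {\rm(i)} is the theorem of \cite{AGIV}. The Lagrangians
approximating $\Lambda$ are not required to stay in a compact set, and $M$ is not
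required to be Weinstein or of finite type.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Birkhoff attractor in conformally symplectic dynamics}

Assume (A1)--(A3). By (v) of Proposition \ref{known}, $\psi$ extends to a
contraction of $\hL$, and $\psi^k(L)\to L_\infty$ as $k\to\infty$ for every
$L\in\fL$. The set $B(\psi)$ in (\ref{defB}) satisfies $\psi(B(\psi))=B(\psi)$
\cite{AHV}. We answer (Q) separately in the two possible cases:
\begin{enumerate}
\item[(C1)] $B(\psi)$ is compact.
\item[(C2)] $B(\psi)$ is not compact.
\end{enumerate}

\subsection{Connectedness in (C1)}

\begin{Thm}\label{compactcase}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}[{\rm(i)}]
\item If $B(\psi)$ is compact, it is connected. Otherwise, all of its connected
components are non-compact.
\item Suppose that $\bigcup_{k\ge0}\psi^k(L)$ is relatively compact for some
$L\in\fL$, as happens when $\psi$ has a compact global attractor. Then $B(\psi)$ is
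non-empty, compact and connected.
\end{enumerate}
\end{Thm}

\begin{proof}
Item (i) is Theorem \ref{main} with $\Lambda=L_\infty$. For (ii), let $Y$ be the
closure of $\bigcup_{k\ge0}\psi^k(L)$. By (iii) of Proposition \ref{detect}, we
have $B(\psi)\subset Y$. So $B(\psi)$ is compact, and it is connected by (i).

Take a non-negative $P\in C_c^\infty(M)$ with $P=1$ near $Y$. Then $\phi_P^1$ acts
on a brane over $\psi^k(L)$ by adding $1$ to the primitive. Hence
$\sigma_{\psi^k(L)}(P)=1$ for all $k$, and $\sigma_{L_\infty}(P)=1$. By (ii) of
Proposition \ref{detect}, $B(\psi)$ is not empty.
\end{proof}

\begin{Rem}
Item {\rm(ii)} applies in the completion $M$ of any Liouville domain $W$ that
contains a Lagrangian $L$. Take for $\psi$ the composition of the contracting
Liouville flow at a positive time with a Hamiltonian diffeomorphism supported in
$W$. Then $\psi(W)\subset W$, and $\psi(L)$ is joined to $L$ by an exact, hence
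Hamiltonian, isotopy.
\end{Rem}

Connectedness forces heteroclinic orbits inside $B=B(\psi)$. Suppose that $B$ is
compact. A \textit{Morse decomposition} of $B$ is a family of disjoint non-empty
compact invariant sets $\Omega_1,\dots,\Omega_k\subset B$ with the following
property: each point of $B$ outside their union has its $\omega$-limit set in some
$\Omega_i$ and its $\alpha$-limit set in some $\Omega_j$, where $i<j$. If such a
point exists, we join $i$ and $j$ by an edge. We use the standard fact
\cite{Con}, \cite{Akin} that the set $A_j$ of points of $B$ whose $\alpha$-limit
set lies in $\Omega_1\cup\dots\cup\Omega_j$ is compact and asymptotically stable
for $\psi|_B$.

\begin{Cor}
If $B(\psi)$ is compact, the graph of each of its Morse decompositions is
connected.
\end{Cor}

\begin{proof}
Suppose that $\{1,\dots,k\}=I\sqcup I'$, where $I$ and $I'$ are non-empty and no
edge joins them. Then $B=B_I\sqcup B_{I'}$, where $B_I$ consists of the points both
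of whose limit sets lie in $\bigcup_{i\in I}\Omega_i$, and similarly for $B_{I'}$.
We show by induction that $A_j\cap B_I$ and $A_j\cap B_{I'}$ are compact, starting
from $A_0=\emptyset$.

Assume this for $j-1$, and say $j\in I$. Then
$A':=A_j\cap B_{I'}=A_{j-1}\cap B_{I'}$ is compact. It is invariant, and it is open
and closed in the asymptotically stable set $A_{j-1}$. Hence $A'$ is asymptotically
stable, and a neighborhood of $A'$ in $B$ lies in $B_{I'}$. So $A'$ is open in
$A_j$, and $A_j\cap B_I=A_j\setminus A'$ is compact. For $j=k$ we have $A_k=B$,
which contradicts Theorem \ref{compactcase}.
\end{proof}

\subsection{Disconnected examples in (C2)}

Let $N$ be a closed connected manifold of positive dimension. Let $M=T^\ast N$ with
$\lambda=p\,dq$ and projection $\pi$, and let $\fL$ be the class of the zero
section. For $f\in C^\infty(N)$, denote the graph of $df$ by $\Gamma_f$. Recall
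from \cite{V92}, \cite[Section 2.2]{AHV} that
\begin{equation}\label{osc}
\gamma(\Gamma_f,\Gamma_{\tilde f})=\max(f-\tilde f)-\min(f-\tilde f).
\end{equation}
We consider (\ref{damped}) with $\ep=1$ and
\begin{equation}\label{linear}
H(q,p)=p\cdot v(q)-V(q),
\end{equation}
where $v$ is a smooth vector field on $N$ with flow $g_t$, and $V\in C^\infty(N)$.
The time-$t$ map of (\ref{damped}) is
\begin{align*}
\psi_t(q,p)&=\big(g_t(q),\ e^{-t}p\circ dg_t(q)^{-1}+dw_t(g_t(q))\big),\\
w_t&:=\int_{-t}^0e^s\,V\circ g_s\,ds.
\end{align*}
We have $\psi_t^\ast\lambda=e^{-t}\lambda+d(w_t\circ g_t\circ\pi)$ and
\begin{equation}\label{T}
\psi_t(\Gamma_f)=\Gamma_{T_tf},\qquad T_tf:=e^{-t}f\circ g_{-t}+w_t.
\end{equation}
Hence $\psi:=\psi_1$ satisfies (A3). We choose $v$ so that it contracts toward a
hypersurface faster than the discount rate. The solution of $u+H(q,du)=0$ can then
cross that hypersurface with infinite slope.

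\begin{Thm}\label{example}
Let $S\subset N$ be a non-empty closed two-sided hypersurface, not necessarily
connected. There exist $v$ and $V$ such that $B(\psi)$ is the graph of a smooth
exact one-form on $N\setminus S$. In particular, for every $m\ge2$, some
Hamiltonian of the form {\rm(\ref{linear})} has a Birkhoff attractor with exactly
$m$ connected components.
\end{Thm}

\begin{proof}
Identify a neighborhood of $S$ with $S\times(-2,2)$, and let $y$ be the second
coordinate. Take $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$, and set
$$u:=\chi(y)\operatorname{sgn}(y)|y|^{1/2},\qquad v:=-2y\chi(y)\,\partial_y,$$
both extended by zero to $N$. The function $u$ is continuous on $N$ and smooth on
$N\setminus S$. Since $u+du(v)=0$ for $0<|y|<1$, the function $V:=u+du(v)$ extends
smoothly by zero over $S$.

The flow $g_s$ fixes $S$ pointwise. For $q\notin S$, we have
$$\frac{d}{ds}\{e^su(g_s(q))\}=e^sV(g_s(q)).$$
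Integration over $[-t,0]$ gives $u=e^{-t}u\circ g_{-t}+w_t$ on $N\setminus S$, and
hence on $N$ by continuity. Therefore $T_k0=w_k\to u$ uniformly as $k\to\infty$. By
(\ref{osc}) and (\ref{T}), $L_\infty$ is the limit of $\Gamma_{u_k}$ for
\textit{any} sequence of smooth functions $u_k$ converging uniformly to $u$.

We choose such a sequence. Let $\theta\in C^\infty(\R)$ satisfy $\theta'>0$ and
$\theta(y)=\operatorname{sgn}(y)|y|^{1/2}$ for $|y|\ge1$. There is $c>0$ with
$\theta'(y)\ge c(1+|y|)^{-1/2}$ on $\R$. Put $u_k:=\chi(y)k^{-1/2}\theta(ky)$. Then
$u_k\to u$ uniformly, $u_k=u$ outside $\{|y|<1/k\}$, and
\begin{equation}\label{slope}
\partial_yu_k\ge c\,(k^{-1}+|y|)^{-1/2}\qquad\mbox{for $|y|<1$}.
\end{equation}
Let $\Gamma$ be the graph of $du$ over $N\setminus S$. We prove that
$B(\psi)=\Gamma$.

Let $z\notin\Gamma$. If $\pi(z)\notin S$, then $u_k=u$ on a fixed neighborhood of
$\pi(z)$ for all large $k$, so a neighborhood of $z$ misses these $\Gamma_{u_k}$.
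If $\pi(z)\in S$, the same conclusion follows from (\ref{slope}), because the
component $p(\partial_y)$ is bounded near $z$. By (iii) of Proposition
\ref{detect}, $z\notin B(\psi)$.

Let $z\in\Gamma$, and let $U$ be an open neighborhood of $z$. Take
$\zeta\in C_c^\infty(U)$ equal to $1$ on an open neighborhood $U_0$ of $z$. Choose
a non-constant $f\in C^\infty(N)$, supported in $N\setminus S$ close to $\pi(z)$
and small in $C^1$, so that
$$(q,\,du(q)+t\,df(q))\in U_0\qquad\mbox{for all $q\in\supp f$ and $t\in[0,1]$}.$$
Set $K:=\zeta\cdot(f\circ\pi)\in C_c^\infty(U)$. In $U_0$, the flow $\phi_K^t$
translates the fibers by $t\,df$. It fixes the points above $N\setminus\supp f$.
Hence $\phi_K^1(\Gamma_{u_k})=\Gamma_{u_k+f}$ for all large $k$, and (\ref{osc})
gives
$$\gamma(\phi_K^1L_\infty,L_\infty)=\max f-\min f>0.$$
So $z\in B(\psi)$, and we conclude that $B(\psi)=\Gamma$.

Thus $B(\psi)$ is homeomorphic to $N\setminus S$. To obtain $m$ components, take
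for $S$ a set of $m$ points if $\dim N=1$, and the union of the boundaries of $m-1$
disjoint small closed balls if $\dim N\ge2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
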